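# Robust Contracts from Data: Lotteries, Mixtures, and Hardness

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal has tested $n$ contracts and recorded the output distribution that each one induced. She knows nothing else about the agent's actions or their costs, and she maximizes her worst-case profit. We solve this problem for arbitrary $n$. If she may randomize, her optimal guarantee is the least level at which a logarithmic truncation of the data is cyclically monotone. An explicit lottery over equity bonuses attains it and can be computed to any accuracy in polynomial time. If she may not randomize and $n\ge2$, an optimal contract mixes output with at most $\lfloor n/2\rfloor$ tested contracts, and this number cannot be reduced. When tested contracts never pay more than output, a bonus on a single tested contract secures a fraction $1/\lfloor\sqrt n\rfloor$ of the deterministic optimum, while securing a fraction $n^{-1/2+\varepsilon}$ is NP-hard.

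## 1 Introduction

The theory of moral hazard asks a principal to know which actions her agent can take and what each of them costs. A firm rarely knows either. What it often has is a record: it has tried several pay schemes and seen the output that each produced. Which scheme should it offer next, if it assumes only that workers respond optimally to incentives?

Antic and Georgiadis (2025) and Burkett and Rosenthal (2024) turn this question into a maxmin problem. The principal observes $n$ *tested* contracts and the output distribution induced by each, but no effort costs. She judges a new contract by its lowest profit over all technologies that could have generated the observations. Both papers show that an optimal deterministic contract is a mixture of tested contracts and output itself. Burkett and Rosenthal call the output component an *equity bonus*. One tested contract is enough when $n\le2$ (Antic and Georgiadis), or when the data satisfy additional conditions (Burkett and Rosenthal).

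For general data, the principal is left with a nonconvex search over mixtures, and three questions remain. What is optimal if she may randomize? If she may not, how many tested contracts does she need, and how much does she lose by using fewer? And can a good mixture be found efficiently? To our knowledge, these questions have been open for general $n$. This paper answers all three.

We begin with *random contracts* (Section 3). The data define a matrix whose $(k,j)$ entry is the profit that contract $k$ would earn from the action observed under contract $j$. Rationalizability means that this matrix is cyclically monotone. Theorem 1 shows that the optimal guarantee is the least level $v$ at which cyclic monotonicity survives when every entry $r>v$ is replaced by $v+v\ln(r/v)$. The optimal lottery draws a tested contract from a binding cycle and adds a random equity bonus. The proof has two steps. The first sums the envelope formula around the cycle, so that the unknown costs cancel (Lemma 2). The second builds one technology, consistent with the data, under which no contract earns more (Lemma 3).

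We then turn to *deterministic contracts* (Section 4). Theorem 2 shows that $\lfloor n/2\rfloor$ tested contracts always suffice when $n\ge2$ and are sometimes needed. The single-contract result of Antic and Georgiadis therefore extends to three observations and fails at four. Theorem 3 finds the worst-case loss from using only $m$ tested contracts. It is a factor of order $\sqrt{n/m}$ if tested contracts never pay more than output, and of order $n/m$ in general. Theorem 4 shows that, unless $\mathrm P=\mathrm{NP}$, no efficient algorithm improves on the single-contract bound by a factor $n^\varepsilon$. The central observation is that guarantees are certified by distributions over *paths* of observations, and that these paths can be chosen disjoint (Lemma 5).

Randomization thus changes the problem in two ways. It makes the problem tractable, and it can raise the guarantee by a factor of order $n$ (Corollary 1).

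**Related Literature.** The maxmin approach that we follow is due to Carroll (2015), whose principal knows some actions together with their costs. In that model, Kambhampati (2023) shows that randomization helps. Peng and Tang (2024) and Kambhampati, Peng, Tang, Toikka and Vohra (2025) find the optimal lottery. We borrow two ingredients from that work: a log-uniform distribution for the principal's share, and a worst-case technology made of diluted actions. There, the agent's payoff is bounded below in terms of known costs. Here no cost is known, only differences of payoffs are restricted, and the bounds must be chained around a cycle.

The closest papers are Antic and Georgiadis (2025) and Burkett and Rosenthal (2024). Lemma 4 is essentially their characterization of deterministic guarantees. We prove it in the form we need and do not claim it as new. Lemma 1 is the cyclic monotonicity criterion of Rochet (1987).

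Liu (2026) studies a principal who observes the costs of past responses as well as their distributions. In his final period, a bonus on one earlier contract, or a linear contract, is always optimal. Theorems 2 and 3 show that this fails when costs are hidden. We use the variational formula behind his final-period guarantee, which appears below as (8). As in his argument and Carroll's, we also discard the intercept of a supporting hyperplane. The comparison of simple and optimal contracts by worst-case ratios follows Dütting, Roughgarden and Talgam-Cohen (2019).

Section 2 presents the model. Sections 3 and 4 treat random and deterministic contracts, and Section 5 closes. Proofs are collected in Appendix A.

## 2 Model

### 2.1 Notation

We write $\Delta(X)$ for the Borel probability measures on $X$ with the weak topology, $\delta_x$ for the point mass at $x$, and $x_+=\max\{x,0\}$. The independence number of a graph $G$ is $\alpha(G)$.

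### 2.2 Setup

A principal (she) contracts with an agent (he), and both are risk neutral. Output $y$ lies in a compact set $Y\subseteq\mathbb R_+$ with $0\in Y$ and $\bar y=\max Y>0$. An *action* $(F,c)\in\Delta(Y)\times\mathbb R_+$ consists of an output distribution and a cost. A *technology* $A$ is a nonempty compact set of actions.

A *contract* is a continuous function $w:Y\to\mathbb R_+$, and its *residual* is $z(y)=y-w(y)$. Facing $w$, the agent chooses from the set $BR(w\mid A)$ of actions in $A$ that maximize $\mathbb E_F[w]-c$. The principal's profit is $\mathbb E_F[z]$.

### 2.3 Data and Rationalizability

The *data* are $n$ observations $(w_i,F_i)$, with residuals $z_i$. A technology $A$ *rationalizes* the data if, for each $i$, there is a cost $c_i$ with $(F_i,c_i)\in BR(w_i\mid A)$. The set $\mathcal A$ of rationalizing technologies is assumed nonempty.

We assume that $w_i(0)=0$ for every tested contract. For increasing contracts this is a normalization, since removing a base wage changes no best response. New contracts are not restricted in this way. The data are *capped* if $w_i(y)\le y$ for all $i$ and $y$. We assume this only where stated.

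The *profit matrix* $R$ has entries $r_{kj}=\mathbb E_{F_j}[z_k]$. Its diagonal entries $\pi_j=r_{jj}$ are the observed profits. If $u_i$ is the agent's payoff under $w_i$, then incentive compatibility requires
$$u_k\ge u_j+\pi_j-r_{kj}\quad\text{for all }k,j.\tag{1}$$
View the observations as the vertices of a complete directed graph. A *cycle* is a sequence of distinct observations $i_1,\dots,i_s$, identified with its arcs $(i_1,i_2),\dots,(i_s,i_1)$.

**Lemma 1.** *(i) For a real matrix $(b_{kj})$, the system $u_k\ge u_j+\pi_j-b_{kj}$ has a solution if and only if $\sum_{(k,j)\in C}(\pi_j-b_{kj})\le0$ for every cycle $C$.*

*(ii) A list of observations, whether or not $w_i(0)=0$, is rationalizable if and only if (1) has a solution, that is, if and only if*
$$\sum_{(k,j)\in C}\pi_j\le\sum_{(k,j)\in C}r_{kj}\quad\text{for every cycle }C.\tag{2}$$

### 2.4 Payoff Guarantees

Ties are resolved in the principal's favor. For a contract $w$ and a lottery $p$ over contracts, let
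$$V(w\mid A)=\max_{(F,c)\in BR(w\mid A)}\mathbb E_F[z],\qquad V(w)=\inf_{A\in\mathcal A}V(w\mid A),\qquad V(p)=\inf_{A\in\mathcal A}\int V(w\mid A)\,dp(w).$$
The agent sees the realized contract before he acts. The optimal guarantees are $V^R=\sup_pV(p)$ and $V^D=\sup_wV(w)$. Let $V_m$ be the supremum of $V(w)$ over convex combinations of $y$ and at most $m$ tested contracts. The contract $w(y)=y$ guarantees zero, so $0\le V_1\le V_2\le\dots\le V^D\le V^R$.

Nothing below changes if every technology must contain the null action $(\delta_0,0)$. Given $A\in\mathcal A$, subtract the lowest cost from all costs and add the null action. The new technology $A'$ rationalizes the data because $w_i(0)=0$, and $V(w\mid A')\le V(w\mid A)_+$ for every $w$. All our upper bounds are nonnegative, so they survive, and restricting $\mathcal A$ preserves lower bounds.

## 3 Random Contracts

### 3.1 Truncated Cyclic Monotonicity

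For $v\ge0$ and $r\in\mathbb R$, define
$$\phi_v(r)=\inf_{\tau\ge0}\{v\tau+e^{-\tau}r\}=\begin{cases}r,&r\le v,\\ v+v\ln(r/v),&r>v,\end{cases}\tag{3}$$
where the second expression is zero if $v=0$. This function is continuous and nondecreasing in $v$.

**Definition 1.** A cycle $C$ *passes at level $v$* if
$$\sum_{(k,j)\in C}\pi_j\le\sum_{(k,j)\in C}\phi_v(r_{kj}).\tag{4}$$
Let $v(C)$ be the least $v\ge0$ at which $C$ passes, and let $v^*=\max_Cv(C)$.

No entry of $R$ exceeds $\bar y$, so (2) shows that every cycle passes at level $\bar y$. Hence $v^*\le\bar y$.

Each cycle also defines a lottery. Given $C$ and $v>0$, set $\tau_k=\ln\max\{1,r_{kj}/v\}$ for each arc $(k,j)\in C$, and let $T=\sum_k\tau_k$. If $T>0$, the lottery $p_{C,v}$ draws $k$ with probability $\tau_k/T$, draws $s$ uniformly from $[0,\tau_k]$, and offers
$$w_k(y)+(1-e^{-s})\big(y-w_k(y)\big)=y-e^{-s}z_k(y).$$

### 3.2 Optimal Lotteries

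**Theorem 1.** *The optimal guarantee from random contracts is $V^R=v^*$. Moreover:*

1. *Some $A^*\in\mathcal A$ satisfies $V(w\mid A^*)\le v^*$ for every contract $w$.*
2. *If $v^*=0$, then $w(y)=y$ is optimal. Otherwise, take a cycle $C$ with $v(C)=v^*$. If some arc of $C$ has $r_{kj}>v^*$, then $p_{C,v^*}$ is optimal. If none does, then some arc has $r_{kj}=v^*$, and $w_k$ is optimal.*
3. *Given a rational profit matrix, a lottery that guarantees $v^*-\varepsilon$ can be found in time polynomial in the input size and $\log(1/\varepsilon)$.*

By part 1, the worst case would be no better if the principal were told the technology before choosing her contract. Every contract in the optimal lottery is built from a single tested contract.

#### 3.2.1 Proof Step 1: The Guarantee of a Cycle

As the residual shrinks from $z_k$ to $e^{-s}z_k$, the agent's payoff grows at a rate equal to the principal's profit. A uniform draw of $s$ therefore converts the agent's total gain into her expected profit. His gain along one arc depends on unknown costs, but these cancel around a cycle.

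**Lemma 2.** *If $v>0$ and $T>0$, then*
$$V(p_{C,v})\ge v+\frac1T\sum_{(k,j)\in C}\big(\pi_j-\phi_v(r_{kj})\big).$$

#### 3.2.2 Proof Step 2: A Worst-Case Technology

For the converse, let the agent dilute any observed action by mixing it with zero output. Costs are chosen so that keeping a fraction $\lambda$ of the action changes total surplus by $v\ln\lambda$. His first-order condition then holds the principal's profit to $v$. Condition (4) is what allows the observed actions to remain best responses.

**Lemma 3.** *If every cycle passes at level $v\in[0,\bar y]$, then some $A^*\in\mathcal A$ satisfies $V(w\mid A^*)\le v$ for every contract $w$.*

## 4 Deterministic Contracts

### 4.1 Paths and Certificates

A *path* is a sequence $P=(i_0,\dots,i_s)$ of distinct observations, with $s\ge0$. It starts at $j(P)=i_0$, ends at $k(P)=i_s$, and has *weight*
$$e(P)=\sum_{l=0}^s\pi_{i_l}-\sum_{l=0}^{s-1}r_{i_li_{l+1}}.\tag{5}$$
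By (1), the weight is a lower bound on the surplus of action $j(P)$ minus the agent's payoff under contract $k(P)$. For two paths, define
$$\Gamma(P,Q)=\tfrac12\big(r_{k(P)j(Q)}+r_{k(Q)j(P)}-e(P)-e(Q)\big).\tag{6}$$
Joining $P$ and $Q$ gives a closed walk, which decomposes into cycles. Hence $\Gamma\ge0$ by (2).

A *certificate* is a probability distribution $\mu$ over paths. Let $e_\mu$, $z_\mu$ and $F_\mu$ be the $\mu$-averages of $e(P)$, $z_{k(P)}$ and $F_{j(P)}$, and let $r_\mu=\mathbb E_{F_\mu}[z_\mu]$. Then
$$g_\mu:=r_\mu-e_\mu=\sum_{P,Q}\mu(P)\mu(Q)\Gamma(P,Q)\ge0.\tag{7}$$
The *value* of the certificate is
$$\Psi(\mu)=\sup_{0\le t<1}\frac{t}{1-t}(e_\mu-tr_\mu)=\Big(\sqrt{(e_\mu)_++g_\mu}-\sqrt{g_\mu}\Big)^2.\tag{8}$$
The function $\Psi$ is continuous and depends on the data only through $R$. For $v\ge0$, it satisfies
$$\Psi(\mu)\le v\iff(e_\mu-v)_+^2\le4vg_\mu.\tag{9}$$

**Lemma 4.** *(i) A distribution $F$ belongs to a best response to $w$ under some $A\in\mathcal A$ if and only if*
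$$\mathbb E_F[z_{k(P)}-z]\ge e(P)-\mathbb E_{F_{j(P)}}[z]\quad\text{for every path }P.\tag{10}$$

*(ii) If $e_\mu>0$, then the contract $y-\big(1-\sqrt{g_\mu/r_\mu}\big)z_\mu$ guarantees at least $\Psi(\mu)$.*

*(iii) If $0<v<V(w)$, then some certificate $\mu$ has $\Psi(\mu)\ge v$ and satisfies $z_\mu(y)\le|e_\mu|+|\mathbb E_{F_\mu}[z]|$ at every $y$ with $z(y)=0$.*

*In particular, $V^D=\max_\mu\Psi(\mu)$.*

Let $\Psi_m$ be the largest value of a certificate supported on at most $m$ paths. Part (ii) gives $\Psi_m\le V_m$. The one-vertex path $(i)$ has value $(\pi_i)_+$, so $\pi_i\le\Psi_1$ for every $i$.

### 4.2 Optimal Contracts

The first result determines how many tested contracts the principal needs.

**Theorem 2.** *Some convex combination of $y$ and at most $\max\{1,\lfloor n/2\rfloor\}$ tested contracts attains $V^D$. For every $n\ge4$, there are capped data with $V_m<V^D$ whenever $1\le m<\lfloor n/2\rfloor$.*

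The second measures her loss from using fewer.

**Theorem 3.** *Let $m\ge1$.*

1. *All data satisfy $V^D\le\lceil n/(2m)\rceil V_m$. Capped data satisfy $V^D\le\lceil\sqrt{n/m}\,\rceil V_m$ and $V^D\le\lfloor\sqrt n\rfloor V_1$. For $m=1$, a contract meeting these bounds can be found from $R$ with $O(n^3)$ arithmetic operations and square roots.*
2. *For every integer $L\ge2$, there are data with $n=2mL$, and capped data with $n=mL^2$, such that $V^D\ge LV_m/13>0$.*

The third shows that efficient algorithms cannot do much better than the best single tested contract with a bonus. The input consists of a finite set $Y$ and rational data.

**Theorem 4.** *Fix $\varepsilon>0$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm finds a contract with $V(w)\ge n^{-1/2+\varepsilon}V^D$ for all capped data, or one with $V(w)\ge n^{-1+\varepsilon}V^D$ for all data. Approximating the number $V^D$ within the same factors is also NP-hard. These statements hold even if every tested contract is increasing and every $F_i$ is a point mass.*

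The upper bounds come from the first two steps below. The examples and the hardness result come from the third.

#### 4.2.1 Proof Step 1: Uncrossing Paths

Suppose two paths in a certificate meet. Replace them by a single path, choosing its initial part and its final part independently at random from the two. The initial part determines $F_\mu$ and the final part determines $z_\mu$, so $r_\mu$ is unchanged on average.

**Lemma 5.** *For every certificate $\mu$, there is a certificate $\mu'$ with $\Psi(\mu')\ge\Psi(\mu)$ whose paths are pairwise vertex-disjoint. Each of them ends where some path of $\mu$ ends.*

#### 4.2.2 Proof Step 2: Grouping Heavy Paths

A certificate can beat a level only through paths whose weight exceeds that level. If there are few such paths, we split them into groups of size $m$ and compare each group with $\Psi_m$.

**Lemma 6.** *Let $K,m\ge1$ be integers. If every family of vertex-disjoint paths of weight above $K\Psi_m$ has at most $Km$ members, then $V^D\le K\Psi_m$.*

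For capped data, each such path has more than $K$ vertices. Balancing $n/K$ against $Km$ produces the square root in Theorem 3.

#### 4.2.3 Proof Step 3: Building Data from Graphs

The next lemma allows us to specify examples through their profit matrices alone.

**Lemma 7.** *Every rational matrix $R$ satisfying (2) is the profit matrix of data, constructible in polynomial time, with increasing contracts and point-mass distributions. The data are capped if $R\ge0$.*

*Given $\varepsilon>0$, such data can also be chosen (without the time bound) to have the following property. For every nonempty set $I$ of observations and every $w\in\operatorname{co}(\{y\}\cup\{w_k:k\in I\})$,*
$$V(w)\le\varepsilon+\max\{\Psi(\mu):\text{every path of }\mu\text{ ends in }I\}.$$

Take a graph $G$ on $q$ vertices, an integer $L\ge2$, a length $\ell\in\{2,L\}$, and rationals $L<\rho\le M$. Each vertex $a$ of $G$ contributes a *block* of observations $(a,1),\dots,(a,\ell)$, so $n=q\ell$. Define $R$ as follows.

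- Every diagonal entry is $1$.
- Each *step*, from $(a,i)$ to $(a,i+1)$, has entry $-(L-\ell)/(\ell-1)$.
- The arc from $(a,\ell)$ to $(b,1)$ has entry $\rho$ if $a$ and $b$ are distinct and nonadjacent.
- Every other entry is $M$.

Call a path made only of steps a *run*, and call an arc that is neither a loop nor a step a *jump*. A run has weight at most $L$, and a whole block has weight exactly $L$. Every jump has entry at least $\rho>L$. A cycle other than a loop alternates between runs and jumps, so (2) holds. If $\ell=L$, then $R\ge0$.

The uniform certificate on the blocks of an independent set of size $s$ has
$$e_\mu=L,\qquad r_\mu=\rho+(M-\rho)/s.\tag{11}$$
Larger independent sets therefore give better certificates. The next lemma shows that, for suitable parameters, no certificate does much better.

**Lemma 8.** *Let $m\ge1$ be an integer, and set $\rho=2L$ and $M=3L+mL^2/2$.*

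*(i) If $\alpha(G)\le mL$, then $V^D\ge\alpha(G)/(12m)$.*

*(ii) If every path of $\mu$ ends in a block of the vertex set $S$, then $\Psi(\mu)\le\max\{1,\alpha(G[S])/m\}$.*

### 4.3 The Value of Randomization

The smallest example in Theorem 2 separates the three classes of contracts. After scaling by eight, its profit matrix is
$$R=\begin{pmatrix}8&0&18&18\\18&8&17&18\\18&18&8&0\\17&18&18&8\end{pmatrix}.$$
Every tested contract earned $8$, and the data can be chosen to make $V_1$ arbitrarily close to $8$. A bonus on the average of $w_2$ and $w_4$ guarantees $V^D=19-\sqrt{105}\approx8.75$. The binding cycle is $(1,2,3,4)$, so $V^R\approx11.5$ solves $v+v\ln(17/v)=16$ with $v<17$. The optimal lottery tosses a fair coin between $w_2$ and $w_4$ and adds a random bonus. With more observations the gain can be much larger.

**Corollary 1.** *Capped data satisfy $V^R\le n\max_i\pi_i\le nV^D$. For every even $n\ge4$, some capped data satisfy $V^R>nV^D/12>0$.*

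## 5 Conclusion

We have determined what a principal can guarantee from any finite record of contracts and outputs when costs are hidden. With randomization, the answer is given by one cycle of observations and is easy to compute. Without it, the answer is given by a family of disjoint paths. That family may be large, and finding a good one is as hard as finding a large independent set. A bonus on one tested contract is then close to the best that an efficient method can promise.

Two assumptions limit the analysis. The observed distributions are known exactly, and the tested contracts pay their minimum at zero output. Relaxing the second could make limited liability bind at positive outputs, and our lotteries need not be optimal in that case.

## Appendix A: Proofs

### A.1 Proofs for Section 2

**Proof of Lemma 1.** (i) Summing the inequalities around a cycle proves necessity. Conversely, give each arc $(k,j)$ the length $\pi_j-b_{kj}$. Let $u_k$ be the greatest length of a walk starting at $k$, the empty walk included. It is finite because no cycle has positive length. Placing the arc $(k,j)$ before a longest walk from $j$ gives $u_k\ge\pi_j-b_{kj}+u_j$.

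(ii) If $u_j=\mathbb E_{F_j}[w_j]-c_j$, then under a contract with residual $z$ the action $(F_j,c_j)$ gives the agent
$$u_j+\pi_j-\mathbb E_{F_j}[z].\tag{A.1}$$
Taking $z=z_k$ shows that (1) is necessary. Conversely, take a solution of (1) and lower all $u_j$ by a constant until every $c_j:=\mathbb E_{F_j}[w_j]-u_j$ is nonnegative. By (A.1), the actions $(F_j,c_j)$ form a rationalizing technology. ∎

### A.2 Proofs for Section 3

**Proof of Lemma 2.** Fix $A\in\mathcal A$, with payoffs $u_i$, and an arc $(k,j)\in C$. For $t\in[0,1]$, the function $y-tz_k=(1-t)y+tw_k$ is a contract. The agent's payoff under it,
$$U(t)=\max_{(F,c)\in A}\big\{\mathbb E_F[y]-c-t\,\mathbb E_F[z_k]\big\},$$
is convex and Lipschitz in $t$. Wherever $U$ is differentiable, every best response satisfies $\mathbb E_F[z_k]=-U'(t)$. Hence $V(y-tz_k\mid A)=-tU'(t)$ for almost every $t$. Substituting $t=e^{-s}$ and using (A.1),
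$$\int_0^{\tau_k}V(y-e^{-s}z_k\mid A)\,ds=U(e^{-\tau_k})-U(1)\ge u_j+\pi_j-e^{-\tau_k}r_{kj}-u_k.$$
The number $\tau_k$ attains the infimum in (3), so $e^{-\tau_k}r_{kj}=\phi_v(r_{kj})-v\tau_k$. Sum over the arcs of $C$, so that the payoffs $u_i$ cancel, and divide by $T$. ∎

**Proof of Lemma 3.** By Lemma 1(i), there are numbers $u_i$ with
$$u_k\ge u_j+\pi_j-\phi_v(r_{kj})\quad\text{for all }k,j.\tag{A.2}$$
Let $\lambda_0=v/\bar y$. For each $j$ and each $\lambda\in[\lambda_0,1]$, let $a_j(\lambda)$ be the action with distribution $\lambda F_j+(1-\lambda)\delta_0$ and cost
$$\lambda\,\mathbb E_{F_j}[y]-u_j-\pi_j-v\ln\lambda,$$
where $v\ln\lambda=0$ if $v=0$. These actions form a compact set $A^*$. Lowering all $u_j$ by a constant makes every cost nonnegative. Under a contract with residual $z$, the action $a_j(\lambda)$ gives the agent
$$u_j+\pi_j+v\ln\lambda-\lambda\big(\mathbb E_{F_j}[z]-z(0)\big)-z(0).\tag{A.3}$$

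Take $z=z_k$, so that $z(0)=0$. By (3), $\lambda r_{kj}-v\ln\lambda\ge\phi_v(r_{kj})$. By (A.2), the payoff (A.3) is then at most $u_k$. The action $a_k(1)$ has distribution $F_k$ and gives exactly $u_k$. Thus $A^*\in\mathcal A$.

Now take any contract, and note that $z(0)=-w(0)\le0$. Let $a_j(\lambda)$ be a best response. If $\lambda=\lambda_0$, expected output is at most $\lambda_0\bar y=v$, and so is profit. If $\lambda>\lambda_0$, the derivative of (A.3) in $\lambda$ is nonnegative, which gives $\lambda(\mathbb E_{F_j}[z]-z(0))\le v$. The profit $\lambda(\mathbb E_{F_j}[z]-z(0))+z(0)$ is again at most $v$. ∎

**Proof of Theorem 1.** Lemma 3 at $v=v^*$ gives part 1 and $V^R\le v^*$. If $v^*=0$, the contract $y$ attains this bound.

Suppose that $v(C)=v^*>0$. By continuity and minimality, (4) holds with equality for $C$ at $v^*$. If some arc has $r_{kj}>v^*$, then $T>0$, and Lemma 2 gives $V(p_{C,v^*})\ge v^*$.

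Otherwise $\phi_{v^*}(r_{kj})=r_{kj}$ on every arc, so (2) holds with equality for $C$. Some arc has $r_{kj}=v^*$, since otherwise $C$ would pass at a lower level. Under any $A\in\mathcal A$, the inequalities (1) along $C$ sum to an equality, so each of them binds. Hence $(F_j,c_j)$ is a best response to $w_k$, and $V(w_k)\ge r_{kj}=v^*$. This proves part 2 and $V^R=v^*$.

For part 3, note that a cycle that fails at a level $v>0$ has $T>0$, by (2). Its lottery guarantees more than $v$, by Lemma 2.

To test a rational level $v>0$, replace each $\phi_v(r_{kj})$ by a rational $b_{kj}\in[\phi_v(r_{kj}),\phi_{v+\varepsilon/2}(r_{kj})]$. If $r_{kj}\le v$, take $b_{kj}=r_{kj}$. If $r=r_{kj}>v$, then $\partial_v\phi_v(r)=\ln(r/v)\ge(r-v)/r$. The interval therefore has length at least $\min\{\varepsilon/2,r-v\}^2/(2r)$, and polynomially many digits suffice.

The Bellman–Ford algorithm then either finds a cycle with $\sum(\pi_j-b_{kj})>0$, which fails at $v$, or shows that $v^*\le v+\varepsilon/2$. Bisect $[0,\max_{k,j}(r_{kj})_+]$ until the remaining interval has length at most $\varepsilon/2$. Return the lottery of the last failing cycle at the level where it was found, or the contract $y$ if none was found. Its guarantee is at least $v^*-\varepsilon$. ∎

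### A.3 Proofs for Section 4

We first verify (8) and (9), dropping the subscript $\mu$. With $a=1-t$, the expression maximized in (8) is $(1-a)(e+g-g/a)$. If $e\le0$, its supremum is zero. If $e>0$, its supremum is $(\sqrt{e+g}-\sqrt g)^2$. This is attained at $a=\sqrt{g/r}$ when $g>0$ and approached as $a\downarrow0$ when $g=0$.

Both sides of (9) hold if $e\le0$. If $e>0$, then $\sqrt{e+g}\le\sqrt v+\sqrt g$ is equivalent to $e-v\le2\sqrt{vg}$, which gives (9). We also record that
$$\Psi=\frac{e^2}{(\sqrt r+\sqrt g)^2}\ge\frac{e^2}{4r}\quad\text{if }e>0.\tag{A.4}$$

**Proof of Lemma 4.** (i) The distribution $F$ is a possible response to $w$ exactly when the data remain rationalizable after $(w,F)$ is appended. By Lemma 1, only the cycles through the new observation need checking. Apart from the loop, which is trivial, each consists of the new observation followed by a path $P$. For this cycle, (2) reads
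$$\mathbb E_F[z]+e(P)\le\mathbb E_{F_{j(P)}}[z]+\mathbb E_F[z_{k(P)}],$$
which is (10).

(ii) Offer $y-tz_\mu$ with $0<t<1$. Averaging (10) over $\mu$ shows that every possible response satisfies
$$(1-t)\,\mathbb E_F[z_\mu]\ge e_\mu-tr_\mu.$$
The profit $t\,\mathbb E_F[z_\mu]$ is thus at least $\frac t{1-t}(e_\mu-tr_\mu)$. If $g_\mu>0$, take $t=1-\sqrt{g_\mu/r_\mu}$.

If $g_\mu=0$, the inequality gives $\mathbb E_F[z_\mu]\ge e_\mu=\Psi(\mu)$ for every $t\in(0,1)$. Fix $A\in\mathcal A$. By compactness, best responses have a limit point as $t\uparrow1$. That limit is a best response to $y-z_\mu$ and yields profit at least $\Psi(\mu)$.

(iii) Choose $\beta\in(0,1)$ with $\beta V(w)>v$. Let $w'=(1-\beta)y+\beta w$, whose residual is $z'=\beta z$. Fix $A\in\mathcal A$, a best response $F$ to $w'$, and the principal's preferred best response $F^0$ to $w$. Adding the two incentive constraints gives $(1-\beta)(\mathbb E_F[z]-\mathbb E_{F^0}[z])\ge0$. Hence
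$$\mathbb E_F[z']\ge\beta V(w)\quad\text{for every possible response }F\text{ to }w'.\tag{A.5}$$

Define continuous affine functions on $\Delta(Y)$ by
$$f_0(F)=\mathbb E_F[z']-v,\qquad f_P(F)=e(P)-\mathbb E_{F_{j(P)}}[z']-\mathbb E_F[z_{k(P)}-z'].$$
By (i) and (A.5), no $F$ makes all of them nonpositive. Their joint range is a compact convex set disjoint from the nonpositive orthant. Strict separation gives weights $\lambda_0,\lambda_P\ge0$ with $\lambda_0f_0+\sum_P\lambda_Pf_P>0$ on $\Delta(Y)$.

A possible response makes every $f_P$ nonpositive, so $\lambda_0>0$, and we normalize $\lambda_0=1$. Since $f_0(\delta_0)<0$, the sum $\Lambda=\sum_P\lambda_P$ is positive. Put $\mu(P)=\lambda_P/\Lambda$ and $d=e_\mu-\mathbb E_{F_\mu}[z']$. Evaluating at point masses gives
$$(1+\Lambda)z'(y)-\Lambda z_\mu(y)+\Lambda d>v\quad\text{for all }y\in Y.\tag{A.6}$$

At $y=0$ we have $z'(0)\le0=z_\mu(0)$, so $d>v/\Lambda$. Integrating (A.6) against $F_\mu$ gives
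$$(1+\Lambda)e_\mu-\Lambda r_\mu>v+d>v(1+\Lambda)/\Lambda.$$
Multiplying by $t=\Lambda/(1+\Lambda)$ yields $\frac t{1-t}(e_\mu-tr_\mu)>v$, so $\Psi(\mu)\ge v$. Finally, if $z(y)=0$, then (A.6) gives $z_\mu(y)<d\le|e_\mu|+|\mathbb E_{F_\mu}[z]|$.

The formula for $V^D$ follows from (ii), (iii), continuity of $\Psi$, and $V^D\ge0$. ∎

**Proof of Lemma 5.** Suppose that distinct paths $P$ and $Q$ in the support of $\mu$ share a vertex $i$. For $X,X'\in\{P,Q\}$, follow $X$ up to $i$ and $X'$ after $i$. The weight of this walk, defined as in (5), is the sum of a term depending on $X$ and a term depending on $X'$. It equals $e(X)$ when $X=X'$. Erase closed subwalks to obtain a path from $j(X)$ to $k(X')$. By (2), erasing does not lower the weight.

Draw $X$ and $X'$ independently, each equal to $P$ with probability $\mu(P)/(\mu(P)+\mu(Q))$. Move the whole mass of $P$ and $Q$ to the resulting path, and call the random certificate $\tilde\mu$. Then $\mathbb E[e_{\tilde\mu}]\ge e_\mu$. Moreover, $F_{\tilde\mu}$ depends only on $X$ and has mean $F_\mu$, while $z_{\tilde\mu}$ depends only on $X'$ and has mean $z_\mu$. Independence gives $\mathbb E[r_{\tilde\mu}]=r_\mu$.

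For each $t\in[0,1)$, it follows that $\mathbb E[\Psi(\tilde\mu)]\ge\frac t{1-t}(e_\mu-tr_\mu)$. Thus some realization has $\Psi(\tilde\mu)\ge\Psi(\mu)$. It has a smaller support and no new end vertex. Repeating this operation finitely many times proves the lemma. ∎

**Proof of Lemma 6.** Write $v=\Psi_m$. By Lemmas 4 and 5, some certificate $\mu$ with disjoint paths has $\Psi(\mu)=V^D$. Split its paths of weight above $Kv$ into at most $K$ groups of size at most $m$. Let $\theta_a$ be the mass of group $a$, and let $e_a$ and $g_a$ refer to $\mu$ conditioned on that group.

Each conditional certificate has value at most $v$, so (9) gives $(e_a-v)_+^2\le4vg_a$. Since $\Gamma\ge0$, equation (7) gives $g_\mu\ge\sum_a\theta_a^2g_a$. The paths outside the groups have weight at most $Kv$, so $e_\mu-Kv\le\sum_a\theta_a(e_a-v)_+$. By the Cauchy–Schwarz inequality,
$$(e_\mu-Kv)_+^2\le K\sum_a\theta_a^2(e_a-v)_+^2\le4Kv\,g_\mu.$$
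Now (9) gives $\Psi(\mu)\le Kv$. ∎

**Proof of Lemma 7.** Let $\bar r=\max_{k,j}|r_{kj}|$, take an integer $B\ge0$, and put $H=2\bar r+B+1$. Let $Y=\{0,H,\dots,2nH\}$ and $F_j=\delta_{jH}$. For $j,k\in\{1,\dots,n\}$, define
$$z_k(0)=0,\qquad z_k(jH)=r_{kj},\qquad z_k\big((n+j)H\big)=\begin{cases}B,&j=k,\\0,&j\ne k.\end{cases}$$
Any two values of $z_k$ differ by less than $H$. Hence $w_k=y-z_k$ is increasing, and $w_k(0)=0$. The profit matrix is $R$, so the data are rationalizable by Lemma 1. They are capped if $R\ge0$. The choice $B=0$ proves the first claim.

For the second claim, let $w$ be as stated and let $0<v<V(w)$. (If $V(w)\le0$, there is nothing to prove.) The residual of $w$ is $z=\sum_{k\in I}\eta_kz_k$, with $\eta\ge0$ and $\sum_k\eta_k\le1$. It vanishes at $(n+k)H$ for every $k\notin I$. Lemma 4(iii) gives a certificate $\mu$ with $\Psi(\mu)\ge v$ and
$$B\cdot\mu\{P:k(P)=k\}=z_\mu\big((n+k)H\big)\le D:=\max_P|e(P)|+\bar r\quad\text{for }k\notin I.$$
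The paths ending outside $I$ thus have mass at most $nD/B$. Neither $D$ nor the function $\Psi$ depends on $B$, and $\Psi$ is uniformly continuous. For all large $B$, conditioning $\mu$ on paths that end in $I$ therefore lowers $\Psi$ by at most $\varepsilon$, uniformly in $w$, $v$ and $I$. Let $v\uparrow V(w)$. ∎

**Proof of Lemma 8.** (i) Apply (11) with $s=\alpha(G)$. Since $s\le mL$ and $L\le mL^2/2$,
$$r_\mu=2L+\frac{L+mL^2/2}{s}\le\frac{3mL^2}{s}.$$
By (A.4), $\Psi(\mu)\ge s/(12m)$.

(ii) Call a path *heavy* if its weight exceeds one. A path with $h\ge1$ jumps has weight at most $(h+1)L-2Lh\le0$. A heavy path is therefore a run with at least two vertices. If it is in the support of $\mu$, it lies in a block of $S$.

Let $P$ and $Q$ be heavy paths, possibly equal, in the same block or in adjacent blocks. We claim that $r_{k(P)j(Q)}$ or $r_{k(Q)j(P)}$ equals $M$. For adjacent blocks, both do. Within one block, we may assume that $P$ starts no later than $Q$. Then $Q$ ends strictly after $P$ starts, so the arc $(k(Q),j(P))$ points backward and has entry $M$.

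Every entry of $R$ is at least $-L$, and both weights are at most $L$. Hence
$$\Gamma(P,Q)\ge(M-3L)/2=mL^2/4.$$

Let $x_a$ be the mass of heavy paths in block $a$, and let $\theta=\sum_ax_a$. The theorem of Motzkin and Straus (1965) states that nonnegative vertex weights on a graph with independence number $\alpha$ satisfy
$$\sum_ax_a^2+2\sum_{\text{edges }ab}x_ax_b\ge\theta^2/\alpha.$$
Applied to $G[S]$, it gives $g_\mu\ge mL^2\theta^2/(4\alpha(G[S]))$. For $v=\max\{1,\alpha(G[S])/m\}$, we obtain
$$(e_\mu-v)_+^2\le\theta^2L^2\le4vg_\mu,$$
and (9) completes the proof. ∎

**Proof of Theorem 2.** Let $m=\max\{1,\lfloor n/2\rfloor\}$. Since $\pi_i\le\Psi_m$ for all $i$, a path of weight above $\Psi_m$ has at least two vertices. At most $m$ such paths are disjoint, so Lemma 6 with $K=1$ gives $V^D=\Psi_m$. This value is attained by the contract in Lemma 4(ii) if it is positive, and by $y$ otherwise.

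For the second claim, use the construction of Section 4.2.3 with the edgeless graph on $q=\lfloor n/2\rfloor$ vertices, $\ell=L=2$, $\rho=17/8$ and $M=9/4$. Define
$$\gamma_m=\tfrac18\big(1+\tfrac1m\big),\qquad v_m=\big(\sqrt{2+\gamma_m}-\sqrt{\gamma_m}\big)^2.$$
Then $1=v_1<v_2<\dots<2$ and $(2-v_m)^2=4v_m\gamma_m$. By (11), $V^D\ge v_q$.

We show that $\Psi(\mu)\le v_m$ whenever all paths of $\mu$ end in a set of at most $m$ observations. By Lemma 5, we may assume that $\mu$ has at most $m$ paths. A path with $h$ jumps has weight at most $2-h/8$. Its weight is at most one if any of its maximal runs is a single vertex. So a path of weight above one, again called heavy, starts at some $(a,1)$ and ends at some $(b,2)$.

For heavy $P$ and $Q$, both arcs in (6) are jumps, so $\Gamma(P,Q)\ge17/8-2=1/8$. Also $\Gamma(P,P)\ge1/4$. Indeed, it equals $9/4-2$ if $P$ is one block, and it is at least $17/8-15/8$ otherwise. If $\theta$ is the mass of heavy paths, then
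$$g_\mu\ge\frac{\theta^2}8+\frac18\sum_{P\text{ heavy}}\mu(P)^2\ge\gamma_m\theta^2,\qquad e_\mu-v_m\le\theta(2-v_m).$$
By (9), $\Psi(\mu)\le v_m$.

Lemma 7 with $\varepsilon<v_q-v_{q-1}$ now gives capped data with $V_m<v_q\le V^D$ for all $m<q$. If $n$ is odd, repeat one observation. This changes neither $\mathcal A$ nor any $V_m$. ∎

**Proof of Theorem 3.** For part 1, a path of weight above $K\Psi_m$ has at least two vertices. Lemma 6 therefore applies with $K=\lceil n/(2m)\rceil$.

If the data are capped, then $R\ge0$, so the weight of a path is at most $\Psi_m$ times its number of vertices. A path of weight above $K\Psi_m$ then has at least $K+1$ vertices. Lemma 6 applies whenever $\lfloor n/(K+1)\rfloor\le Km$. This holds for $K=\lceil\sqrt{n/m}\,\rceil$. It also holds for $m=1$ and $K=\lfloor\sqrt n\rfloor$, because $n<(K+1)^2$. In each case $V^D\le K\Psi_m\le KV_m$.

The value of a single path depends only on its endpoints and its weight, and it is nondecreasing in the weight. By (2), the Floyd–Warshall algorithm finds the largest weight for every pair of endpoints in $O(n^3)$ operations. This determines $\Psi_1$. Lemma 4(ii) supplies the contract if $\Psi_1>0$, and $y$ serves otherwise.

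For part 2, use Lemma 8 with the edgeless graph on $q=mL$ vertices. The choice $\ell=2$ gives $n=2mL$, and the choice $\ell=L$ gives capped data with $n=mL^2$. Lemma 8(i) gives $V^D\ge L/12$. Any $m$ observations meet at most $m$ blocks, so Lemma 8(ii) and Lemma 7 with $\varepsilon=1/12$ give $V_m\le13/12$. Finally, $V_m\ge\pi_i=1$. ∎

**Proof of Theorem 4.** Zuckerman (2007) proves that, for every $\varepsilon'>0$, it is NP-hard to approximate the independence number of a $q$-vertex graph within a factor $q^{1-\varepsilon'}$.

Given a graph $G$ on $q\ge2$ vertices, use Lemma 8 with $m=1$ and $L=q$, and construct the data by the first part of Lemma 7. Then
$$\alpha(G)/12\le V^D\le\alpha(G).$$
For $\ell=L$, the data are capped and $n=q^2$. For $\ell=2$, we have $n=2q$. Approximating $V^D$ within $n^{1/2-\varepsilon}$ in the first case, or within $n^{1-\varepsilon}$ in the second, would approximate $\alpha(G)$ within $O(q^{1-\varepsilon})$. This proves the claim about the number $V^D$.

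Suppose instead that an algorithm returns a contract $w$. Let $w'=(y+w)/2$, and let $\underline V$ be the lowest profit over all possible responses $F$ to $w'$. By Lemma 1, $\underline V$ is the value of a linear program of polynomial size. Its variables are $F$ and the agent's $n+1$ payoffs, and its constraints are (1) for the data with $(w',F)$ appended. The argument for (A.5), with $\beta=1/2$, gives
$$V(w)/2\le\underline V\le V(w')\le V^D.$$
An approximately optimal contract would therefore yield an approximation of $V^D$, at the cost of a further factor of two. ∎

**Proof of Corollary 1.** For capped data, $R\ge0$. Let $v=n\max_i\pi_i$. A cycle whose entries are all at most $v$ passes at level $v$ by (2). On any other cycle, one term on the right of (4) is at least $v$ and the rest are nonnegative, while the left side is at most $v$. Theorem 1 gives $V^R\le v$, and $\pi_i\le V^D$ for all $i$.

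For the second claim, use Lemma 8 with $m=1$, $\ell=L=n/2$, and the edgeless graph on two vertices. Then $1\le V^D\le2$. Consider the cycle that traverses one block and then the other. At level $v=L/3$, the left side of (4) is $2L$, and the right side is
$$2\phi_v(2L)=\tfrac23(1+\ln6)L<2L.$$
This cycle fails, so $V^R>L/3\ge nV^D/12$. ∎
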